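\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wK}{\mathbf{K}}
\newcommand{\wV}{\mathbf{V}}
\newcommand{\wX}{\mathbf{X}}
\newcommand{\wY}{\mathbf{Y}}
\newcommand{\ide}{\mathsf{Id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\locmod}{\mathsf{Rep}^{\mathsf{loc}}}
\newcommand{\FPdim}{\mathsf{FPdim}}
\newcommand{\Kdim}{\mathsf{Kdim}}
\newcommand{\cx}{\mathsf{cx}}
\newcommand{\lmod}[1]{#1\text{-}\mathsf{Mod}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
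\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[A Bernstein inequality for modular categories]{A Bernstein inequality for commutative algebras\\ in non-semisimple modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15, 16S37, 16E40}
\keywords{Koszul algebra, Krull dimension, local module, mixed twistor structure, modular tensor category, monoidal center}

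\begin{document}

\begin{abstract}
Let $\cC$ be a (non-semisimple) modular category over $\bC$. Assume that $\cC$ has finitely generated cohomology, and that its genus zero conformal blocks with simple labels, one of them projective, are semisimple local systems. We prove that the Krull dimension of the cohomology of $\cC$ is $2\ell$, where $\ell+1$ is the size of the largest Jordan block of the twist. We also prove that the modules over any simple commutative algebra in $\cC$ have cohomology of Krull dimension at least $\ell$. Hence passing to the monoidal center at most doubles the Krull dimension of any finite tensor category whose center satisfies these assumptions. C.~Negron and J.~Plavnik obtained this bound for braided categories with semisimple M\"uger center. The proof uses intersection cohomology of configuration spaces to show that $\cC$ is Koszul and that the logarithm of its twist is a Lefschetz operator.
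\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this article is to bound how much of the cohomology of a modular category can be lost when a commutative algebra is condensed. The ground field is $\bC$. A \emph{modular category} is a non-degenerate ribbon finite tensor category, and need not be semisimple. A simple commutative algebra $A$ in a modular category $\cC$ gives a finite tensor category $\Rep_\cC(A)$ of modules, and a non-degenerate braided subcategory $\locmod_\cC(A)$ of local modules. This was proved for rigid Frobenius algebras by Laugwitz and Walton \cite{LW}, and in general by Shimizu and Yadav \cite{SY} together with Coulembier, Stroi\'nski and Tubbenhauer \cite{CSZ}. Every finite tensor category $\cA$ is the category of modules over a simple commutative algebra in its center $\cZ(\cA)$. So the passage from $\cC$ to $\Rep_\cC(A)$ underlies both Witt equivalence and categorical Morita equivalence.

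\smallskip

The effect of this passage on the size of a category is known. By \cite[Section~4.4]{LW} and \cite{SY},
\begin{equation}\label{eq:FP}
\FPdim(\cC)\cdot\FPdim\big(\locmod_\cC(A)\big)=\FPdim\big(\Rep_\cC(A)\big)^2 .
\end{equation}
Much less is known about its effect on non-semisimplicity. The basic measure of the latter is the Krull dimension $\Kdim(\cA)$ of the cohomology ring $\Ext^*_\cA(\one,\one)$. It is defined when $\cA$ is of \emph{finite type}, that is, has finitely generated cohomology; Etingof and Ostrik conjectured that this always holds \cite{EO}. Negron and Plavnik \cite{NP} raised the problem of bounding the Krull dimensions of the center and of the Morita duals of $\cA$ in terms of $\Kdim(\cA)$. They proved $\Kdim\,\cZ(\cA)\le 2\,\Kdim(\cA)$ when $\cA$ is braided with semisimple M\"uger center. The case $\Kdim(\cA)=0$ of the problem is the theorem that the center of a fusion category is semisimple \cite{ENO}, which fails in positive characteristic.

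\smallskip

We prove this bound without a braiding on $\cA$, under the following condition on the center. Background material is collected in Section~\ref{sec:prelim}.

\begin{definition}[Definition~\ref{def:pure}]
A modular category is \emph{pure} if the pure braid group acts semisimply on $\Hom(\one,X_1\otimes\dots\otimes X_m)$ whenever all $X_a$ are simple and at least one is projective.
\end{definition}

Semisimple modular categories are pure by a theorem of Godfard \cite{God2}; small quantum groups are discussed in Section~\ref{sec:examples}. Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $\cC$ be a pure modular category of finite type. For every simple commutative algebra $A$ in $\cC$,
\[
\tfrac12\,\Kdim(\cC)\;\le\;\Kdim\big(\Rep_\cC(A)\big)\;\le\;\Kdim(\cC).
\]
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:center}]\label{cor:center-intro}
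Let $\cA$ be a finite tensor category whose center is a pure modular category of finite type. Then $\Kdim\,\cZ(\cA)\le 2\,\Kdim(\cA)$. Moreover, $\Kdim(\cA')\le 2\,\Kdim(\cA)$ for every finite tensor category $\cA'$ that is Morita equivalent to $\cA$.
\end{corollary}

The constant $2$ in the bound for the center is optimal. We also obtain a cohomological counterpart of \eqref{eq:FP}, in the form of an inequality [Corollary~\ref{cor:local}].

\smallskip

These results come from a relation between cohomology and the twist $\theta$. Let $\nu$ be the logarithm of the unipotent part of $\theta$, and let $\ell$ be the largest integer with $\nu^\ell\neq0$. Write $\cx(M)$ for the dimension of the support variety of an object $M$.

\begin{theorem}[Theorem~\ref{thm:bernstein}]\label{thm:bernstein-intro}
Let $\cC$ be a pure modular category of finite type. Then $\Kdim(\cC)=2\ell$. If $M$ is a nonzero object in the block of $\one$ and $\nu_M^{\,j+1}=0$, then $\cx(M)\ge \ell-j$.
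\end{theorem}

For $j=0$, this says that an object of the principal block with semisimple twist has a support of at least half the possible dimension. We regard this as an analogue of Bernstein's inequality for $D$-modules \cite{Ber}. It is deduced in Section~\ref{sec:Kdim} from the next theorem, by a ghost map argument of the kind used in \cite{ABIM,BIKO}. Finite type is not assumed here.

\begin{theorem}[Theorem~\ref{thm:koszul}]\label{thm:koszul-intro}
A pure modular category is equivalent, as an abelian category, to the category of finite-dimensional modules over a Koszul algebra. On each indecomposable projective object, the radical filtration is the monodromy filtration of $\nu$, up to reindexing.
\end{theorem}

Koszulity of regular blocks of small quantum groups goes back to Andersen, Jantzen and Soergel \cite{AJS}. The non-semisimple blocks computed by Ostrik and Utiralova \cite{OU} are skew group algebras of exterior algebras, so they are Koszul too. Our proof follows the principle of Beilinson, Ginzburg and Soergel that purity of $\Ext$ groups gives Koszulity \cite{BGS}. The weights are constructed in Section~\ref{sec:mixed} from the mixed twistor theory of Simpson and Mochizuki \cite{Sim,Moc1,Moc2}. Non-abelian Hodge theory was applied to semisimple modular categories by Godfard \cite{God1,God2}. Perverse sheaves on configuration spaces were used to study small quantum groups in \cite{BFS}; see also \cite{BF} for weights in the setting of quantum groups. The key step, in Section~\ref{sec:koszul}, embeds the $\Ext$ groups of $\cC$ in the intersection cohomology of an affine space.

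\smallskip

The results fall short of a complete answer in two ways. They assume purity and finite type, and we prove neither property in general. We also do not prove that $\Kdim\,\cZ(\cA)$ equals $2\,\Kdim(\cA)$. Section~\ref{sec:examples} contains examples and these open questions.

\section{Preliminaries on modular categories}\label{sec:prelim}

In this section we recall facts on projective objects and the twist [Section~\ref{sec:twist}], on cohomology [Section~\ref{sec:cohom}], and on braid group representations [Section~\ref{sec:locsys}]. We then show that these representations detect extensions [Section~\ref{sec:split}]. Our general reference is \cite{EGNO}. Throughout, $\cC$ is a modular category, taken to be strict, with braiding $c$ and twist $\theta$.

\subsection{Projective objects and the twist}\label{sec:twist}

Projective and injective objects of $\cC$ coincide. They are closed under duals and under tensoring with arbitrary objects. Hence tensoring with a projective object splits every short exact sequence. We use three further facts.
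\begin{itemize}
\item The category $\cC$ is unimodular and pivotal. So the socle of an indecomposable projective object is isomorphic to its top \cite[Sections~6.4 and~8.10]{EGNO}.
\item There is a simple projective object in $\cC$ \cite[Theorem~1.2]{GR}.
\item The eigenvalues of $\theta$ are roots of unity \cite{Eti}.
\end{itemize}

\begin{notation}[$\nu,\ell,P,Z,G$]\label{not:basic}
Let $\nu$ be the logarithm of the unipotent part of $\theta$ in the finite-dimensional algebra $\End(\ide_\cC)$. Let $\ell\geq 0$ be maximal with $\nu^\ell\ne0$. Fix a simple projective object $P$, and a simple object $Z$ such that $\nu^\ell$ is nonzero on the projective cover of $Z$. Put
\[
G:=\textstyle\bigoplus_{X}P\otimes X\otimes Z,
\]
where $X$ runs over the isomorphism classes of simple objects.
\end{notation}

The object $G$ is a projective generator. Indeed, if $S\neq 0$, then $\Hom(P\otimes X\otimes Z,S)\cong\Hom(X,P^*\otimes S\otimes Z^*)$ is nonzero for some simple $X$.

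\smallskip

The \emph{monodromy filtration} of an object $M$ is
\begin{equation}\label{eq:monodromy}
W_jM=\sum_{a,b\ge0,\ a-b=j}\ker(\nu_M^{a+1})\cap\im(\nu_M^{b}).
\end{equation}
It is the unique finite increasing filtration such that $\nu W_j\subset W_{j-2}$ and $\nu^j\colon\gr_jM\to\gr_{-j}M$ is invertible for $j\ge0$. All morphisms preserve it. For $j\geq0$ we have $W_{-j}M\subset\im(\nu^j_M)$. Also $W_{-\ell}M=\im(\nu_M^\ell)$ and $W_{\ell-1}M=\ker(\nu_M^\ell)$, and $\gr_jM=0$ for $|j|>\ell$.

\begin{lemma}\label{lem:Z}
Let $Y$ be projective. Every morphism $Z\to Y$ lands in $W_{-\ell}Y$, and every morphism $Y\to Z$ vanishes on $W_{\ell-1}Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is indecomposable. Then both morphisms are zero unless $Y$ is the projective cover of $Z$. In that case $\im(\nu^\ell_Y)$ is nonzero, so it contains the socle. Likewise $\ker(\nu^\ell_Y)$ is proper, so it lies in the radical.
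\end{proof}

\subsection{Cohomology}\label{sec:cohom}

For a finite tensor category $\cA$, the ring $H^*(\cA):=\Ext^*_\cA(\one,\one)$ is graded commutative. Its even part $R_\cA$ acts centrally on the graded $\Hom$ spaces of $D^b(\cA)$ through the tensor product. One says that $\cA$ is of \emph{finite type} if $H^*(\cA)$ is finitely generated and every $\Ext^*_\cA(\one,M)$ is a finite module over it. Then all $\Ext^*_\cA(M,N)$ are finite over $R_\cA$. We set
\[
\Kdim(\cA):=\dim R_\cA,\qquad \mathfrak a_M:=\ker\big(R_\cA\to\Ext^*_\cA(M,M)\big),\qquad \cx(M):=\dim R_\cA/\mathfrak a_M .
\]

\subsection{Local systems and purity}\label{sec:locsys}

Let $\Conf_m$ be the variety of $m$-tuples of distinct points of $\bC^\times$. Its fundamental group is the pure braid group on $m+1$ strands, the extra strand being at $0$. A \emph{word} is a finite sequence $\wX=(X_1,\dots,X_m)$ of simple objects, and we write $\Conf_\wX:=\Conf_m$.

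For $M\in\cC$, the braiding defines a local system $M\odot\wX$ on $\Conf_\wX$ with values in $\cC$. Here $M$ is placed at $0$ and $X_a$ at $z_a$. The fiber at real points $0<z_1<\dots<z_m$ is $M\otimes X_1\otimes\dots\otimes X_m$. The same construction applies when the labels $X_a$ are not simple. By the hexagon axioms it is compatible with \emph{cabling}: points confined to a disc containing no other points may be replaced by one point, labeled by the tensor product of their labels. If that product is $Y=Y_1\otimes\dots\otimes Y_r$, a full rotation of the points in the disc acts by
\begin{equation}\label{eq:fulltwist}
\theta_Y\,(\theta_{Y_1}\otimes\dots\otimes\theta_{Y_r})^{-1}.
\end{equation}
When the $Y_b$ are simple, this is a scalar multiple of $\theta_Y$. The logarithm of its unipotent part is then $\nu_Y$.

\begin{definition}\label{def:pure}
We call $\cC$ \emph{pure} if $\Hom(\one,X_1\otimes\dots\otimes X_m)$ is a semisimple representation of the pure braid group on $m$ strands for every word $(X_1,\dots,X_m)$ with a projective letter.
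\end{definition}

\begin{notation}[$\Phi_\wX$]
A \emph{test word} is a word $\wX=(\wX^\circ,Z)$ whose last letter is $Z$ and whose initial part $\wX^\circ$ has a projective letter. For a test word, let
\[
\Phi_\wX(M):=\Hom_\cC(\one,M\odot\wX).
\]
This is an exact functor from $\cC$ to local systems of vector spaces on $\Conf_\wX$.
\end{notation}

By \eqref{eq:fulltwist} and \cite{Eti}, these local systems have quasi-unipotent monodromy at infinity.

\subsection{Braid group representations detect extensions}\label{sec:split}

The next lemma uses non-degeneracy, but not purity.

\begin{lemma}\label{lem:split}
If $\Phi_\wX(M)$ is semisimple for every test word $\wX$, then $M$ is semisimple.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $N\in\cC$ and $m\ge1$, define a pure braid operator on $N\otimes G^{\otimes m}$ by
\[
t_m:=\beta^{-1}\,(c_{G,N}\,c_{N,G}\otimes\ide)\,\beta,\qquad \beta:=\ide_N\otimes c_{G^{\otimes(m-1)},G}.
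\]
Put $I_0(N):=N$ and $I_m(N):=(I_{m-1}(N)\otimes G)\cap\ker(t_m-\ide)$. With $\gamma:=\FPdim(G)$, we claim that
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\gamma^{-m}\,\FPdim\, I_m(N)=\dim\Hom(\one,N).
\end{equation}
Let $N^\flat:=\Hom(\one,N)\otimes\one\subset N$. Let $\delta\colon N\to N\otimes G\otimes G^*$ be the mate of $c_{G,N}c_{N,G}-\ide$. The kernel of $\delta$ centralizes $G$, and hence every object. So $\ker\delta=N^\flat$ by non-degeneracy.

By naturality of the braiding, the mate $N\otimes G^{\otimes(m-1)}\to N\otimes G^{\otimes m}\otimes G^*$ of $t_m-\ide$ is $\delta\otimes\ide$ followed by an isomorphism. Its kernel is therefore $N^\flat\otimes G^{\otimes(m-1)}$. Note that $N^\flat\otimes G^{\otimes m}\subset I_m(N)$, and let $J_m$ be the quotient. Let $F$ be the image of $I_{m-1}(N)\otimes G$ under $t_m-\ide$. Then $J_{m-1}$ embeds in $F\otimes G^*$, and so
\[
\FPdim (J_m)=\gamma\,\FPdim (J_{m-1})-\FPdim (F)\le(\gamma-\gamma^{-1})\,\FPdim (J_{m-1}).
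\]
Thus $\gamma^{-m}\FPdim(J_m)\to0$, which proves \eqref{eq:limit}.

\smallskip

\emph{Step 2.} The hypothesis passes to subobjects of $M$. So it suffices to split each sequence $0\to M'\to M\to S\to0$ with $S$ simple. Tensor it with $S^*$ and pull back along $\coev_S$. This gives a sequence
\begin{equation}\label{eq:ses}
0\to M'\otimes S^*\to N\to\one\to0,
\end{equation}
which splits if and only if the original one does.

Let $Q$ be projective. Then $Q^*$ is a summand of a sum of copies of $G$. Hence the functor $\Hom(Q,-\otimes S^*\otimes G^{\otimes m})$ is a summand of a sum of functors $\Phi_\wX$, restricted to cabled braids. It therefore splits the original sequence, equivariantly for pure braids. Cabling the first two strands and pulling back, we see that $\Hom(Q,-\otimes G^{\otimes m})$ splits \eqref{eq:ses} equivariantly for $t_1,\dots,t_m$. Take invariants and let $Q$ vary. In the Grothendieck group we get
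\[
[I_m(N)]=[I_m(M'\otimes S^*)]+[I_m(\one)].
\]
By \eqref{eq:limit}, $\dim\Hom(\one,N)=\dim\Hom(\one,M'\otimes S^*)+1$. So \eqref{eq:ses} splits.
\end{proof}

\section{Mixed structures on pure modular categories}\label{sec:mixed}

From now on $\cC$ is pure. We state the results from mixed twistor theory that we need in Section~\ref{sec:twistor}. We use them to put weights on the $\Hom$ spaces of $\cC$ in Section~\ref{sec:mixedobj}, and deduce a positive grading in Section~\ref{sec:grading}.

\subsection{Variations of mixed twistor structure}\label{sec:twistor}

By a \emph{variation} on a smooth connected variety we mean an admissible, graded polarizable, tame and purely imaginary variation of mixed twistor structure whose underlying local system is quasi-unipotent at infinity. The underlying local system is taken at the twistor parameter $\lambda=1$. A variation on a point is a \emph{mixed twistor structure}.

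We use only the following properties, which parallel those of variations of mixed Hodge structure. The advantage of twistor structures is (T2), which holds without any rigidity assumption. See \cite{Sim} for mixed twistor structures, \cite{Moc1} for (T2) and for the limit theorem in (T4), and \cite[Chapters~7--14]{Moc2} for admissible variations and the functors on mixed twistor $D$-modules. The theory is surveyed in \cite{Bak}.

\begin{enumerate}[(T1)]
\item Variations form a rigid abelian tensor category, stable under algebraic pullback. The forgetful functor to local systems is an exact faithful tensor functor. Each variation has a finite weight filtration, compatible with tensor products and duals, and morphisms are strict for it. We write $V\tw{w}$ for the tensor product of $V$ with the constant rank one variation of weight $w$. On a point, the forgetful functor lifts to an exact tensor functor to graded vector spaces that splits the weight filtration. We fix such a lift.
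\smallskip
\item For each $w$, the forgetful functor is an equivalence from pure variations of weight $w$ to semisimple local systems that are quasi-unipotent at infinity.
\smallskip
\item If $V$ is a variation on $T\times U$, then its $\pi_1(U)$-invariants form a variation on $T$, whose pullback is a subvariation of $V$.
\smallskip
\item Let $V$ be a variation on $O\setminus\{\varepsilon=0\}$, where $O$ is a Zariski neighborhood of $U\times\{0\}$ in $U\times\bA^1$. Its restriction to small real $\varepsilon>0$ underlies a variation $\psi V$ on $U$, the \emph{nearby cycles}. The functor $\psi$ is an exact tensor functor and commutes with pullback in $U$. It returns $V_0$ on the pullback of a variation $V_0$ on $U$. For a variation on the complement of $\{\varepsilon\varepsilon'=0\}$ in a neighborhood of $U\times\{0\}$ in $U\times\bA^2$, the two iterated nearby cycles agree. If $V$ is pure of weight $0$, then the weight filtration of $\psi V$ is the monodromy filtration of the logarithm of the unipotent part of the monodromy in $\varepsilon$.
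\smallskip
\item Let $T\subset\bA^n$ be the complement of finitely many hyperplanes through $0$. For a local system $V$ on $T$, write $\IC(V):=j_{!*}(V[n])[-n]$ for its intermediate extension to $\bA^n$. If $V^\bullet$ is a bounded complex of variations, then $\bH^i(\bA^n,\IC(V^\bullet))$ is a mixed twistor structure, functorially in $V^\bullet$. For a complex of constant variations it is the cohomology of that complex. If $V$ has weights $\le0$, then $\bH^i(\bA^n,\IC(V))$ has weights $\le i$.
\end{enumerate}

The last statement combines three standard facts. First, $j_{!*}(V[n])$ is a quotient of $j_!(V[n])$. Second, $j_!$ and restriction to a point do not raise weights. Third, $\IC(V)$ is constructible for a stratification by cones, so its hypercohomology is its stalk at $0$.

\subsection{Mixed objects}\label{sec:mixedobj}

Let $\wX=(\wX^\circ,Z)$ and $\wY$ be test words. Let $Y$ be the tensor product of the $r$ letters of $\wY$. The concatenation $\wX^\circ\wY$ is a test word. Replace the last point $z$ of a configuration in $\Conf_\wX$ by $z+\varepsilon,\dots,z+r\varepsilon$. Write $\psi_\wY$ for pullback along this map, followed by nearby cycles. By cabling, $\psi_\wY\Phi_{\wX^\circ\wY}(M)$ is the local system $\Hom(\one,M\odot(\wX^\circ,Y))$. So morphisms $u\colon Z\to Y$ and $v\colon Y\to Z$ induce maps of local systems
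\begin{equation}\label{eq:uv}
u_*\colon\Phi_\wX(M)\tw{-\ell}\to\psi_\wY\Phi_{\wX^\circ\wY}(M),\qquad
v_*\colon\psi_\wY\Phi_{\wX^\circ\wY}(M)\to\Phi_\wX(M)\tw{\ell}.
\end{equation}
The twists $\tw{\pm\ell}$ do not change the underlying local systems.

\begin{definition}\label{def:mixed}
A \emph{mixed object} over a smooth connected variety $T$ is a $\cC$-valued local system $M$ on $T$, together with the structure of a variation on the local system $\Phi_\wX(M)$ over $T\times\Conf_\wX$ for each test word $\wX$. These structures must be compatible with permutations of the letters of $\wX^\circ$, and all maps \eqref{eq:uv} must be morphisms of variations. A \emph{mixed morphism} is a morphism that induces a morphism of variations on every $\Phi_\wX$. If $T$ is not mentioned, it is a point.
\end{definition}

Since $\Phi_\wX$ and $\psi$ are exact, mixed objects are closed under kernels and cokernels of mixed morphisms. They can also be tensored with mixed twistor structures and restricted to points of $T$.

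\begin{lemma}\label{lem:examples}
Let $S$ be a simple object and $\wK$ a word.
\begin{enumerate}[(1),font=\upshape]
\item $S$ is a mixed object, with every $\Phi_\wX(S)$ pure of weight $0$.
\item If $M$ is a mixed object, then $M\odot\wK$ is a mixed object over $\Conf_\wK$. This construction is functorial in $M$ and commutes with tensoring by mixed twistor structures.
\item The weight filtration of $\Phi_\wX(S\odot\wK)$ is $\Phi_\wX(W_\bullet(S\odot\wK))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By purity of $\cC$ and (T2), each $\Phi_\wX(S)$ is a pure variation of weight $0$, uniquely and hence compatibly with permutations. The functor $\Hom(\one,S\odot(\wX^\circ,-))$ is exact, as $\wX^\circ$ has a projective letter. By (T4) and \eqref{eq:fulltwist}, it takes $W_\bullet Y$ to the weight filtration of $\psi_\wY\Phi_{\wX^\circ\wY}(S)$. By Lemma~\ref{lem:Z}, $u_*$ lands in the pure subvariation of weight $-\ell$, and $v_*$ factors through the pure quotient of weight $\ell$. Both are thus given by maps of local systems between pure variations of equal weight. They are morphisms by (T2).

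\smallskip

(2) Pull back $\Phi_{\wK\wX}(M)$ along $(t,x,\varepsilon)\mapsto(\varepsilon t,x)$, where $t\in\Conf_\wK$ and $x\in\Conf_\wX$, and take nearby cycles. By cabling, the result is a variation with underlying local system $\Phi_\wX(M\odot\wK)$. Apply the same operation to the maps \eqref{eq:uv} for $M$ and the test words $\wK\wX$ and $\wY$. The two nearby cycle functors commute by (T4), so we obtain the maps \eqref{eq:uv} for $M\odot\wK$. These are therefore morphisms. The remaining claims hold because $\psi$ is a tensor functor.

\smallskip

(3) This follows from the construction in (2), from (T4) and \eqref{eq:fulltwist}, and from exactness of $\Phi_\wX$.
\end{proof}

The functors $\Phi_\wX$ need not be full. The maps \eqref{eq:uv} serve to cut out the morphisms of $\cC$ by conditions that respect weights.

\begin{proposition}\label{prop:Hom}
Let $M,N$ be mixed objects over $T$. The local system $\Hom_\cC(M,N)$ on $T$ has a unique structure of a variation such that the evaluation maps $\Hom_\cC(M,N)\otimes\Phi_\wX(M)\to\Phi_\wX(N)$ are morphisms for all test words $\wX$. It is a subvariation of a finite sum of variations of $\pi_1(\Conf_\wX)$-invariant maps $\Phi_\wX(M)\to\Phi_\wX(N)$. In particular, composition is a morphism of variations.
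\end{proposition}

\begin{proof}
Write $H_\wX$ for the $\pi_1(\Conf_\wX)$-invariant maps $\Phi_\wX(M)\to\Phi_\wX(N)$. It is a variation on $T$ by (T3). Let $\mathcal X$ be a finite set of test words containing $(P,X,Z)$ for every simple $X$.

For $\wX_1,\wX_2\in\mathcal X$, consider the test word
\[
\wV:=\big(\wX_1^\circ,\ (\wX_1^\circ)^*,\ \wX_2^\circ,\ Z\big),
\]
where $(\wX_1^\circ)^*$ consists of the dual letters in reverse order. Collapsing the test word $((\wX_1^\circ)^*,\wX_2^\circ,Z)$ relates $\wV$ to $\wX_1$ as in \eqref{eq:uv}. After a permutation, collapsing $(\wX_1^\circ,(\wX_1^\circ)^*,Z)$ relates $\wV$ to $\wX_2$. Let
\[
H\subset\bigoplus_{\wX\in\mathcal X}H_\wX\oplus\bigoplus_{\wX_1,\wX_2\in\mathcal X}H_\wV
\]
consist of the families that commute with all maps $u_*$ for the first collapse and all maps $v_*$ for the second. These maps are morphisms and $\psi$ is a tensor functor. So $H$ is the joint kernel of finitely many morphisms of variations, and is a subvariation.

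We claim that the projection of $H$ to $\bigoplus_{\wX\in\mathcal X}H_\wX$ is the image of $\Hom_\cC(M,N)$. It contains that image by naturality. Conversely, take $f\in H$ over a point of $T$. Write $Q_i$ for the tensor product of the letters of $\wX_i^\circ$, and let $g\colon Q_1\otimes Z\to Q_2\otimes Z$ be any morphism. Let $u\colon Z\to Q_1^*\otimes Q_2\otimes Z$ be its mate, and let $v\colon Q_1\otimes Q_1^*\otimes Z\to Z$ be evaluation on the first two factors. Then
\[
g=(\ide_{Q_2}\otimes v)\,(c_{Q_1\otimes Q_1^*,\,Q_2}\otimes\ide_Z)\,(\ide_{Q_1}\otimes u).
\]
The middle map acts by parallel transport in $\Phi_\wV$, and the outer maps act by $u_*$ and $v_*$. So $f$ commutes with the action of $g$. That is, $(f_\wX)_{\wX\in\mathcal X}$ is a natural transformation $\Hom(\one,M\otimes-)\to\Hom(\one,N\otimes-)$ on the full subcategory formed by the tensor products of the words in $\mathcal X$. These objects are projective, and the sum of their duals is a generator. Since $\Hom(\one,M\otimes Q)\cong\Hom(Q^*,M)$, the transformation comes from a unique morphism $M\to N$.

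This identifies $\Hom_\cC(M,N)$ with a subvariation of $\bigoplus_{\wX\in\mathcal X}H_\wX$. Enlarging $\mathcal X$ changes this variation by a bijective morphism, which is an isomorphism. Every test word lies in some $\mathcal X$, so the result follows.
\end{proof}

\begin{corollary}\label{cor:weights}
Let $S,S'$ be simple objects and $\wK$ a word.
\begin{enumerate}[(1),font=\upshape]
\item The variation $\Hom_\cC(S\odot\wK,S'\odot\wK)$ has weights $\le0$.
\item Let $M$ be a fiber of $S\odot\wK$. Then each $W_jM$ is a mixed subobject, and $\gr_jM$ is a direct sum of mixed objects $X\tw{j}$ with $X$ simple. In particular, $\gr_jM$ is semisimple.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Morphisms of $\cC$ preserve monodromy filtrations. By Lemma~\ref{lem:examples}(3), they preserve the weight filtrations on all $\Phi_\wX$. Now apply Proposition~\ref{prop:Hom}.

(2) By Lemma~\ref{lem:examples}(3), $\Phi_\wX(W_jM)$ is a subvariation and $\Phi_\wX(\gr_jM)$ is pure of weight $j$. So $\gr_jM$ is semisimple by (T2) and Lemma~\ref{lem:split}. By Proposition~\ref{prop:Hom}, each $\Hom(X,\gr_jM)$ is pure of weight $j$, and the isomorphism $\bigoplus_X\Hom(X,\gr_jM)\otimes X\to\gr_jM$ is mixed.
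\end{proof}

\subsection{A positive grading}\label{sec:grading}

Regard $G$ as a mixed object, namely the sum of the fibers of $P\odot(X,Z)$ at the point $(1,2)$. By Proposition~\ref{prop:Hom} and (T1), $\Lambda:=\End(G)$ is a graded algebra. The equivalence $\Hom(G,-)$ from $\cC$ to right $\Lambda$-modules sends mixed objects to graded modules. We keep the name $S\tw{j}$ for the graded simple module corresponding to $S\tw{j}$. Graded and ungraded indecomposable projective modules correspond up to shift \cite{GG}.

\begin{notation}[$P_S,\ell_S,B$]
Let $P_S$ be the graded projective cover of $S$. Let $\ell_S$ be maximal such that $\nu^{\ell_S}$ is nonzero on $P_S$. Put $B:=\End(\bigoplus_SP_S)$, and let $B_j$ be its component of weight $-j$.
\end{notation}

Thus $\cC$ is equivalent to the category of finite-dimensional right $B$-modules.

\begin{proposition}\label{prop:grading}
\begin{enumerate}[(1),font=\upshape]
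\item The monodromy filtration of $P_S$ is graded, and $\gr_jP_S$ is a sum of modules $X\tw{j-\ell_S}$. The socle of $P_S$ is $S\tw{-2\ell_S}$.
\item $B=\bigoplus_{j\ge0}B_j$, and $B_0$ is a product of copies of $\bC$.
\item The integer $\ell_S$ depends only on the block of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Some shift $P_S\tw{a}$ is a graded summand of $\Lambda=\Hom(G,G)$. The monodromy filtration is compatible with direct sums. So by Corollary~\ref{cor:weights}(2), it is graded on $P_S\tw{a}$, and its $j$-th layer is a sum of modules $X\tw{j}$. The highest nonzero layer has $j=\ell_S$. It is a semisimple quotient, so it is the top $S\tw{a}$. Hence $a=\ell_S$. The lowest layer is a semisimple submodule, so it is the socle. It is isomorphic to the top as an ungraded module.

(2) The dimension of $B_j$ is the sum of the multiplicities $\mu_{S,X}(j):=[P_S:X\tw{-j}]$. By (1), these vanish for $j<0$, and $\mu_{S,X}(0)=\delta_{S,X}$.

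(3) The module $P_S$ is the injective hull of $S\tw{-2\ell_S}$. Counting the degree zero maps $P_X\tw{-j}\to P_S$ in two ways gives $\mu_{S,X}(j)=\mu_{X,S}(2\ell_S-j)$. Applying this twice gives $\mu_{S,X}(j)=\mu_{S,X}(j+2\ell_X-2\ell_S)$. Since $\mu_{S,X}$ has finite support, $\ell_X=\ell_S$ whenever $\mu_{S,X}\neq0$.
\end{proof}

\section{Koszulity of pure modular categories}\label{sec:koszul}

In this section we prove the structure theorem on which the dimension bounds rest. We reduce it to a weight estimate in Section~\ref{sec:koszul-statement}, and prove the estimate in Section~\ref{sec:IC}.

\subsection{The structure theorem}\label{sec:koszul-statement}

Recall from \cite{BGS} that the positively graded algebra $B$ is \emph{Koszul} if the $i$-th term of the minimal graded projective resolution of $B_0$ is generated in degree $i$, for all $i$. In our conventions this says that $\Ext^i(S,S')$ is concentrated in weight $i$ for all simple $S,S'$.

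\begin{theorem}\label{thm:koszul}
Let $\cC$ be a pure modular category. Then $B$ is Koszul. Moreover, $\operatorname{rad}^jP_S=W_{\ell_S-j}P_S$ for all $j\geq 0$ and all simple $S$. In particular, $P_S$ has Loewy length $2\ell_S+1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:grading}(2), $\Ext^i(S,S')$ has weights $\ge i$. By Proposition~\ref{prop:bound} below, it has weights $\le i$. So $B$ is Koszul. It is then generated by $B_1$ over $B_0$, so its radical filtration is its filtration by degree. Now apply Proposition~\ref{prop:grading}(1).
\end{proof}

\subsection{Ext groups inside intersection cohomology}\label{sec:IC}

\begin{notation}
Fix a simple object $S$ and an integer $m\ge1$, and put $n:=2m$. Let $\wK:=(P,P^*,\dots,P,P^*)$ be the alternating word of length $n$. For $M\in\cC$, define a local system on $\Conf_n$ by
\[
U(M):=\Hom_\cC(S\odot\wK,\,M\odot\wK).
\]
Embed $\Conf_n$ in $\bA^n$ using the \emph{inverted} coordinates $w_a:=1/z_a$, and put $\cG(M):=\IC(U(M))$. Let $\Sigma\subset\bA^n$ be the closed set of points at which every coordinate is either zero or equal to another coordinate. Then $\dim\Sigma=m$.
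\end{notation}

On this partial compactification, the moving points may collide with one another or go to infinity. They may not collide with the point carrying $S$ and $M$. If $M$ is mixed, then $U(M)$ is a variation, functorially in $M$.

Intermediate extension is not exact in general. The next lemma shows that exactness fails here only in codimension $m$.

\begin{lemma}\label{lem:exact}
The functor $M\mapsto\cG(M)[n]$ to perverse sheaves is exact after restriction to $\bA^n\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $y\notin\Sigma$. Choose $a$ such that $w_a(y)$ is nonzero and different from all other coordinates. For configurations near $y$, each $z_b$ stays in a small disc in $\mathbb P^1$ around $1/w_b(y)$. So there is an embedded disc $D\subset\bC$ that contains $0$ and $z_a$, and no other $z_b$, for all these configurations.

By cabling, near $y$ the local system $M\odot\wK$ is obtained by placing the object $M\otimes K_a$ at $D$, where $K_a$ is the $a$-th letter of $\wK$. This construction is an additive functor of the object placed at $D$. As $K_a$ is projective, $-\otimes K_a$ splits short exact sequences. Hence $U$ takes each short exact sequence to a sequence of local systems that is split exact near $y$. Intermediate extension is additive and local, so the lemma follows.
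\end{proof}

Next we look at a point of $\Sigma$. Fix $y\in\bA^n$ with $w_{2b-1}=w_{2b}=1/b$ for $b=1,\dots,m$. Write $\iota_M\colon\Hom(S,M)\to U(M)$ for the map $f\mapsto f\odot\ide$ from the constant local system.

\begin{lemma}\label{lem:retract}
For $M$ injective, the stalk $\cG(M)_y$ is concentrated in degree $0$. Moreover, the map $\Hom(S,M)\to\cG(M)_y$ induced by $\iota_M$ has a left inverse that is natural in $M$.
\end{lemma}

\begin{proof}
Put $Y:=P\otimes P^*$. Near $y$, the complement of $\Conf_n$ is a normal crossing divisor with $m$ branches. The fiber of $U(M)$ is $\Hom(S\otimes Y^{\otimes m},M\otimes Y^{\otimes m})$. By \eqref{eq:fulltwist}, the monodromy $\tau_b$ around the $b$-th branch is conjugation by $\theta_Y$ on the $b$-th factor.

Let $H:=Y\otimes Y^*$, with the automorphism $\tau:=\theta_Y\otimes(\theta_Y^{-1})^*$, and put $H^\tau:=\ker(\tau-\ide)$. Duality identifies the fiber with $\Hom(S,M\otimes Y^{\otimes m}\otimes(Y^*)^{\otimes m})$. Braid each pair $Y\otimes Y^*$ past the remaining dual factors, starting with the innermost pair. This gives a natural isomorphism of the fiber with $\Hom(S,M\otimes H^{\otimes m})$. Under it, $\tau_b$ acts by $\tau$ on the $b$-th factor, and $\iota_M(f)=f\otimes\coev_Y^{\otimes m}$.

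At a normal crossing point, the stalk of $\IC(V)$ is computed by the subcomplex of the Koszul complex of the $\tau_b-1$ whose term of degree $k$ is $\bigoplus_{|J|=k}\prod_{b\in J}(\tau_b-1)V$; see \cite{CKS,KK}. Since $M$ is projective, the functor $\Hom(S,M\otimes-)$ is exact. So in our case this complex is obtained by applying that functor to the $m$-th tensor power of the two-term complex
\[
H\xrightarrow{\ \tau-\ide\ }\im(\tau-\ide).
\]
The tensor product of $\cC$ is exact. Hence the stalk is $\Hom(S,M\otimes(H^\tau)^{\otimes m})$, in degree $0$.

It remains to find $\rho\colon H^\tau\to\one$ with $\rho\,\coev_Y=\ide_\one$, for then $\rho^{\otimes m}$ gives the left inverse. The evaluation action $H^\tau\otimes Y\to Y$ commutes with $\theta_Y$, and so with $\nu_Y$. By \eqref{eq:monodromy}, it maps $H^\tau\otimes W_jY$ into $W_jY$. It thus induces morphisms $\alpha_j\colon H^\tau\otimes\gr_jY\to\gr_jY$, under which $\coev_Y$ acts as the identity. Now $\one$ is a composition factor of $Y$, and each $\gr_jY$ is semisimple by Corollary~\ref{cor:weights}(2). So for some $j$ there are morphisms $e\colon\one\to\gr_jY$ and $p\colon\gr_jY\to\one$ with $pe=\ide_\one$. Take $\rho:=p\,\alpha_j\,(\ide\otimes e)$.
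\end{proof}

\begin{proposition}\label{prop:bound}
For simple objects $S,S'$ and $m\ge i+2$, there is an injective morphism of mixed twistor structures
\[
\Ext^i_\cC(S,S')\hookrightarrow\bH^i(\bA^n,\cG(S')).
\]
Consequently, $\Ext^i_\cC(S,S')$ has weights $\le i$.
\end{proposition}

\begin{proof}
The object $G$ is an injective cogenerator. For a mixed object $M$, the canonical map $M\to\Hom(M,G)^*\otimes G$ is therefore a monomorphism, and it is mixed by Proposition~\ref{prop:Hom}. Iterating gives an exact sequence of mixed objects
\[
0\to S'\to I^0\to\dots\to I^{i+1}
\]
with all $I^k$ injective in $\cC$. Then $\Ext^i(S,S')=H^i\Hom(S,I^\bullet)$ is a mixed twistor structure. The functor $\Hom(G,-)$ takes $I^\bullet$ to the start of a graded injective resolution. So the weights of this structure are the degrees of the graded $\Ext$ group of $\Lambda$, or of $B$.

The maps $\iota_{I^k}$ are morphisms of variations, by Lemma~\ref{lem:examples}(2) and Proposition~\ref{prop:Hom}. By (T5), we obtain morphisms of mixed twistor structures
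\[
\Ext^i(S,S')\xrightarrow{\ \alpha\ }\bH^i(\bA^n,\cG(I^\bullet))\xleftarrow{\ \beta\ }\bH^i(\bA^n,\cG(S')).
\]

The map $\alpha$ is injective. Indeed, by Lemma~\ref{lem:retract}, the stalk of $\cG(I^\bullet)$ at $y$ is computed by the complex of vector spaces $\cG(I^\bullet)_y$. By the same lemma, $\Hom(S,I^\bullet)$ is a retract of this complex. So $\alpha$ followed by restriction to $y$ is injective.

The map $\beta$ is bijective. To see this, consider the complex
\[
\cG(S')\to\cG(I^0)\to\dots\to\cG(I^{i+1}),
\]
placed in positions $-1,\dots,i+1$. Its terms lie in the abelian category of perverse sheaves shifted by $[-n]$. By Lemma~\ref{lem:exact}, its cohomology objects in positions $-1,\dots,i$ are supported on $\Sigma$. A perverse sheaf with support of dimension at most $m$ has cohomology sheaves in degrees $\ge-m$. So these objects have hypercohomology in degrees $\ge n-m=m$. The cohomology object in position $i+1$ has hypercohomology in degrees $\geq0$. The total complex therefore has hypercohomology in degrees $\ge\min(m-1,i+1)=i+1$. It is the cone of $\cG(S')\to\cG(I^\bullet)$, so $\beta$ is bijective.

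Finally, $U(S')$ has weights $\le0$ by Corollary~\ref{cor:weights}(1). So $\bH^i(\bA^n,\cG(S'))$ has weights $\le i$ by (T5).
\end{proof}

\section{Krull dimension of categories of modules}\label{sec:Kdim}

In this section we prove the main result [Section~\ref{sec:main}], using a Bernstein inequality for objects [Section~\ref{sec:bernstein}]. We then apply it to monoidal centers and to local modules [Section~\ref{sec:centers}].

\begin{notation}
Let $\cC$ be a pure modular category of finite type, and put $R:=R_\cC$. For a block $b$, let $S_b$ be the sum of its simple objects and $E_b:=\Ext^*_\cC(S_b,S_b)$. Let $\ell_b$ be the common value of $\ell_S$ on $b$.
\end{notation}

\subsection{Main result: Modules over commutative algebras}\label{sec:main}

A nonzero algebra $A$ in $\cC$ is \emph{simple} if its only two-sided ideals are $0$ and $A$. If $A$ is simple and commutative, then the category $\Rep_\cC(A)$ of right $A$-modules is a finite tensor category \cite{CSZ,SY}. Rigid Frobenius algebras in the sense of \cite{LW} are examples.

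\begin{theorem}\label{thm:main}
Let $\cC$ be a pure modular category of finite type, and $A$ a simple commutative algebra in $\cC$. Then $\Rep_\cC(A)$ is of finite type, and
\[
\tfrac12\,\Kdim(\cC)\le\Kdim\big(\Rep_\cC(A)\big)\le\Kdim(\cC).
\]
\end{theorem}

\begin{proof}
Put $\cA:=\Rep_\cC(A)$. The exact tensor functor $-\otimes A\colon\cC\to\cA$ is left adjoint to the exact forgetful functor. So $\Ext^*_\cA(A,M)\cong\Ext^*_\cC(\one,M)$ as $R$-modules, for each $A$-module $M$. Hence $\cA$ is of finite type and the induced map $\varphi\colon R\to R_\cA$ is finite. This gives $\Kdim(\cA)=\dim R/\ker\varphi\le\Kdim(\cC)$.

Let $A_0$ be the component of the object $A$ in the block of $\one$. It is nonzero, because the unit of $A$ is nonzero. If $\varphi(\zeta)=0$, then $\zeta\otimes\ide_A$ vanishes in $\Ext^*_\cA(A,A)$, and so also in $\Ext^*_\cC(A,A)$. Thus $\ker\varphi\subset\mathfrak a_{A_0}$, and $\Kdim(\cA)\ge\cx(A_0)$. By Lemma~\ref{lem:nuA} below, $\nu$ vanishes on $A_0$. So $\cx(A_0)\ge\ell=\frac12\Kdim(\cC)$ by Theorem~\ref{thm:bernstein} below.
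\end{proof}

\begin{lemma}\label{lem:nuA}
If $A$ is a simple commutative algebra in $\cC$, then $\nu_A=0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplication. By commutativity, $\theta_A\,\mu=\mu\,\theta_{A\otimes A}=\mu(\theta_A\otimes\theta_A)$. Taking logarithms of unipotent parts gives $\nu_A\,\mu=\mu(\nu_A\otimes\ide+\ide\otimes\nu_A)$. Suppose that $\nu_A^k\ne0$ and $\nu_A^{k+1}=0$, with $k\ge1$. Then
\[
0=\nu_A^{2k}\mu=\tbinom{2k}{k}\,\mu(\nu_A^k\otimes\nu_A^k).
\]
So $\im(\nu_A^k)$ is a nonzero subobject with square zero. By commutativity, the ideal it generates has square zero too. This contradicts simplicity.
\end{proof}

\subsection{A Bernstein inequality}\label{sec:bernstein}

\begin{lemma}\label{lem:CM}
For every block $b$, each nonzero graded $R$-module summand of $E_b$ is Cohen--Macaulay of dimension $2\ell_b$.
\end{lemma}

\begin{proof}
Write $E:=E_b$. By Theorem~\ref{thm:koszul} and Proposition~\ref{prop:grading}, the block of $B$ corresponding to $b$ is a self-injective Koszul algebra with socle in degree $2\ell_b$. Its Koszul dual is $E$. The Frobenius pairing identifies the $E$-dual of the Koszul resolution of $E_0$ with the Koszul resolution on the other side, shifted by $2\ell_b$. Hence $\Ext^k_E(E_0,E)=0$ for $k\ne2\ell_b$; see \cite{MV}. The same vanishing follows with $E_0$ replaced by any finite-dimensional graded module.

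The algebra $E$ is finite over the central image of $R$. So its local cohomology at $R_{>0}$ can be computed over $E$ \cite[Lemma~8.2]{AZ}:
\[
H^k_{R_{>0}}(E)=\varinjlim_r\Ext^k_E(E/E_{\ge r},E).
\]
This vanishes for $k\ne2\ell_b$. The same then holds for each summand, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:bernstein}
Let $\cC$ be a pure modular category of finite type.
\begin{enumerate}[(1),font=\upshape]
\item $\Kdim(\cC)=2\ell$, and $\ell_b=\ell$ for the block $b$ of $\one$.
\item If $M$ is a nonzero object in a block $b$ and $\nu_M^{\,j+1}=0$ with $j\geq 0$, then $\cx(M)\ge\ell_b-j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $b_0$ be the block of $\one$. The ring $R$ is a summand of $E_{b_0}$, so $\dim R=2\ell_{b_0}$ by Lemma~\ref{lem:CM}. For any block $b$ we have $2\ell_b=\dim_RE_b\le\dim R$. So $\ell=\max_b\ell_b=\ell_{b_0}$.

\smallskip

(2) The object $M$ is a quotient of a sum of objects $P_S/\im(\nu^{j+1})$ with $S$ in $b$. Now $W_{-j-1}P_S\subset\im(\nu^{j+1})$, and the layers of $W_\bullet P_S$ are semisimple by Proposition~\ref{prop:grading}(1). Therefore
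\begin{equation}\label{eq:loewy}
M\text{ has Loewy length at most }\ell_b+j+1 .
\end{equation}

Put $r:=2\ell_b-\cx(M)$. We must show that $r\le\ell_b+j$, and may assume $r>0$. Since $E_b$ is Cohen--Macaulay of dimension $2\ell_b$, the ideal $\mathfrak a_M$ contains a homogeneous $E_b$-regular sequence $\zeta_1,\dots,\zeta_r$ \cite[Proposition~1.5.11 and Theorem~2.1.2]{BH}. Starting from $C_0:=S_b$, choose distinguished triangles in $D^b(\cC)$
\[
C_{k-1}\xrightarrow{\ \zeta_k\ }C_{k-1}[\deg\zeta_k]\longrightarrow C_k\xrightarrow{\ \partial_k\ }C_{k-1}[1],\qquad k=1,\dots,r.
\]

By induction, $\Hom^*(S_b,C_{k-1})$ is a shift of $E_b/(\zeta_1,\dots,\zeta_{k-1})E_b$, on which $\zeta_k$ is injective. So each $\partial_k$ induces zero on $\Hom^*(S_b,-)$. It follows that a composite of $q$ shifts of these maps induces zero on $\Hom^*(N,-)$ for every $N$ in $b$ of Loewy length at most $q$. This is the ghost lemma, and it is proved by induction on $q$. A morphism from $N$, followed by the first map, vanishes on the socle of $N$, and so factors through the quotient by the socle.

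On the other hand, $\zeta_k\in\mathfrak a_M$ acts as zero on $\Hom^*(M,C_{k-1})$. So each $\partial_k$ is surjective on $\Hom^*(M,-)$. The composite $C_r\to S_b[r]$ therefore induces a surjection onto $\Hom^*(M,S_b[r])$, which is nonzero. Hence $M$ has Loewy length greater than $r$. By \eqref{eq:loewy}, $r\le\ell_b+j$.
\end{proof}

\subsection{Monoidal centers and local modules}\label{sec:centers}

\begin{corollary}\label{cor:center}
Let $\cA$ be a finite tensor category such that $\cZ(\cA)$ is a pure modular category of finite type. Let $\ell+1$ be the size of the largest Jordan block of the twist of $\cZ(\cA)$. Then $\Kdim\,\cZ(\cA)=2\ell$, and every finite tensor category $\cA'$ Morita equivalent to $\cA$ is of finite type with $\ell\le\Kdim(\cA')\le2\ell$. In particular,
\[
\Kdim(\cA')\le\Kdim\,\cZ(\cA)\le2\,\Kdim(\cA).
\]
\end{corollary}

\begin{proof}
Morita equivalent categories have braided equivalent centers \cite{EO}. So it suffices to prove $\ell\leq\Kdim(\cA)\leq 2\ell$. Let $L$ be the image of $\one$ under the right adjoint of the forgetful functor $\cZ(\cA)\to\cA$. Then $L$ is a commutative algebra, and $\Rep_{\cZ(\cA)}(L)\simeq\cA$ as tensor categories \cite[Proposition~6.1]{BN}. The unit of $\cA$ is simple, so $L$ is a simple algebra. Now apply Theorems~\ref{thm:main} and~\ref{thm:bernstein}(1).
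\end{proof}

Here is the counterpart of \eqref{eq:FP}.

\begin{corollary}\label{cor:local}
Let $A$ be a simple commutative algebra in $\cC$. If both $\cC$ and $\locmod_\cC(A)$ are pure modular categories of finite type, then
\[
\Kdim(\cC)+\Kdim\big(\locmod_\cC(A)\big)\le2\,\Kdim\big(\Rep_\cC(A)\big).
\]
\end{corollary}

\begin{proof}
Put $\cD:=\locmod_\cC(A)$, and let $\overline{\cD}$ be $\cD$ with the inverse braiding. By \cite[Corollary~5.14]{SY}, $\cZ(\Rep_\cC(A))\simeq\cC\boxtimes\overline{\cD}$. Inverting the braiding twists braid representations by an automorphism of the pure braid group, so $\overline{\cD}$ is pure. A simple object of a Deligne product is a product of simple objects, and it is projective exactly when both factors are. In characteristic zero, a tensor product of finite-dimensional semisimple representations of a group is semisimple, by Chevalley's theorem. So $\cC\boxtimes\overline{\cD}$ is pure. By the K\"unneth formula it is of finite type, with Krull dimension $\Kdim(\cC)+\Kdim(\cD)$. Now apply Corollary~\ref{cor:center}.
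\end{proof}

\section{Examples and questions}\label{sec:examples}

We illustrate the results in Section~\ref{sec:ex}, and state what remains open in Section~\ref{sec:ques}.

\subsection{Examples}\label{sec:ex}

\begin{example}
Both bounds in Theorem~\ref{thm:main} are attained. The upper one is attained by $A=\one$. For the lower one, let $\cA$ be itself a pure modular category of finite type. Then $\cZ(\cA)\simeq\cA\boxtimes\overline{\cA}$ has Krull dimension $2\,\Kdim(\cA)$.
\end{example}

\begin{example}
Let $H$ be a finite-dimensional complex Hopf algebra whose Drinfeld double is ribbon. Suppose that the category of modules over the double is pure and of finite type. Let $\ell+1$ be the size of the largest Jordan block of the ribbon element in the regular representation. Up to reversing a tensor product, $\lmod{H}$ and $\lmod{H^*}$ are Morita equivalent. By Corollary~\ref{cor:center}, the Krull dimensions of $\Ext^*_H(\bC,\bC)$ and $\Ext^*_{H^*}(\bC,\bC)$ both lie between $\ell$ and $2\ell$. So each is at most twice the other.
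\end{example}

\begin{example}
Let $\cC=\lmod{u_q(\mathfrak g)}$, where $q$ has odd order greater than the Coxeter number and satisfies the usual coprimality conditions. Let $N$ be the number of positive roots. By \cite{GK}, $\cC$ is of finite type and $\Kdim(\cC)=2N$. Under the restrictions on $q$ made in \cite{BFS}, the local systems with simple labels are identified there with intersection cohomology of configuration spaces. They are semisimple by the decomposition theorem, which gives purity. Theorem~\ref{thm:bernstein} then says that the largest Jordan block of the twist has size $N+1$. The category $\lmod{u_q(\mathfrak b)}$ is of the form $\Rep_\cC(A)$ and has Krull dimension $N$ \cite{GK}. By Theorem~\ref{thm:main}, no simple commutative algebra in $\cC$ gives a smaller value.
\end{example}

\begin{remark}
Characteristic zero is needed. Let $\Gamma$ be a finite group, and let $\cA$ be the category of $\Gamma$-graded vector spaces over an algebraically closed field of characteristic $p$. Then $\Kdim(\cA)=0$. The center of $\cA$ is the modular category studied in \cite[Section~6.2]{LW}, and its Krull dimension is the $p$-rank of $\Gamma$.
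\end{remark}

\subsection{Questions}\label{sec:ques}

Godfard's proof of purity for fusion categories \cite{God2} relies on Ocneanu rigidity, and we have not extended it to the non-semisimple case.

\begin{question}
Is every modular category over $\bC$ pure?
\end{question}

A positive answer would make Theorem~\ref{thm:koszul} hold for all modular categories. Together with the Etingof--Ostrik conjecture, it would do the same for Theorem~\ref{thm:main}.

\begin{question}
In the setting of Corollary~\ref{cor:center}, is $\Kdim(\cA)$ always equal to $\ell$?
\end{question}

This would make the Krull dimension a Morita invariant in that setting, and would turn Corollary~\ref{cor:local} into an equality.

\medskip
\noindent\emph{Correction.} In the first paragraph of Section~\ref{sec:intro}, the third author of \cite{CSZ} should read Zorman, as in the reference list.

\end{document}
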